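\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Infinitesimal Torelli by wedge products]{The infinitesimal Torelli problem for special Gushel--Mukai and related Fano threefolds: a proof by wedge products}
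\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Like a hyperelliptic curve, a special Gushel--Mukai threefold has an involution that prevents its period map from being an immersion. Lin, Zhang and Zhang proved that the differential of the period map is injective on invariant deformations, and hence that its kernel is the anti-invariant part, of dimension three. We give a short proof of their theorem. It rests on two facts, each read off from one exact sequence: invariant deformations are sums of products of linear forms with classes of type $(2,1)$, and the wedge product of invariant deformations is nondegenerate. The same argument computes the kernel for special Verra threefolds and for three other families of double covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torelli problems in the presence of an involution}
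Suppose that an involution of a variety acts as $-1$ on the middle cohomology. The differential of the period map then kills every anti-invariant deformation, and one asks whether it is injective on the invariant ones. For hyperelliptic curves of genus $g$ it is \cite{OS80}, for an elementary reason: a binary form of degree $2g-2$ is a sum of products of forms of degree $g-1$.

Among Fano threefolds, the same question arises for \emph{special Gushel--Mukai threefolds}. These are the double covers $X$ of the quintic del Pezzo threefold $Y=\Gr(2,5)\cap\PP^6$ whose branch locus is a smooth quadric section $S$, which is a K3 surface. For ordinary Gushel--Mukai threefolds, Debarre, Iliev and Manivel found a kernel of dimension two \cite{DIM12}.

The special case was settled by Lin, Zhang and Zhang \cite{LZZ25}, who gave the only two proofs known to us. The first transfers the problem to $S$ by a residue map, whose surjectivity is checked on the Grassmannian with a Koszul resolution and Snow's vanishing theorem \cite{Sno86}. It then establishes a twisted Torelli theorem for $S$ by Flenner's method \cite{Fle86}. The second uses the Hochschild cohomology of Kuznetsov components, the equivalences of \cite{KP23} and the known ordinary case. The purpose of this note is to give a direct proof, close to the one for hyperelliptic curves.

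\subsection{Main results}
For a smooth Fano threefold $X$, write
\[
d\cP\colon H^1(X,T_X)\longrightarrow\Hom\bigl(H^1(X,\Omega^2_X),H^2(X,\Omega^1_X)\bigr)
\]
for the infinitesimal period map, defined by cup product and contraction. If $X\to Y$ is a special Gushel--Mukai threefold, the $(+1)$- and $(-1)$-eigenspaces of the covering involution on $H^1(X,T_X)$ are $H^1(Y,T_Y(-\log S))$ and $H^1(Y,T_Y(-1))$. We reprove the following statement, which is \cite[Theorem~1.1]{LZZ25}.

\begin{theorem}[Theorem~\ref{thm:GM}]\label{thm:main1}
For every special Gushel--Mukai threefold, the restriction of $d\cP$ to the invariant deformations,
\[
H^1\bigl(Y,T_Y(-\log S)\bigr)\longrightarrow\Hom\Bigl(H^1\bigl(Y,\Omega^2_Y(\log S)(-1)\bigr),H^2\bigl(Y,\Omega^1_Y(\log S)(-1)\bigr)\Bigr),
\]
is injective. The kernel of $d\cP$ equals $H^1(Y,T_Y(-1))$ and is three-dimensional.
\end{theorem}

The proof involves no computation on the Grassmannian, so it carries over to other bases.

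\begin{theorem}[Section~\ref{sec:others}]\label{thm:main2}
Let $Y$ be a smooth projective threefold with a very ample line bundle $\cO_Y(1)$ such that
\begin{equation}\label{eq:hyp}
\omega_Y\simeq\cO_Y(-2),\qquad H^1(Y,T_Y)=0,\qquad H^1(Y,\Omega^2_Y)=0.
\end{equation}
Let $d$ be its degree and $\rho$ its Picard number. If $X\to Y$ is the double cover branched along a smooth surface $S\in|\cO_Y(2)|$, then $\Ker(d\cP)=H^1(Y,T_Y(-1))$, and this space has dimension $9-d-\rho$.
\end{theorem}

This includes the result of \cite[Theorem~1.6(2)]{LZZ25} on special Verra threefolds. The results of \cite{LZZ25} on derived categories and moduli spaces are neither used nor reproved here.

\subsection{Outline of the proof}
Put $\cT=T_Y(-\log S)$. This bundle has rank three and trivial determinant. It follows that $H^1(X,\Omega^2_X)\simeq H^1(Y,\cT(-1))$, and that an invariant deformation $\tau\in H^1(Y,\cT)$ acts on this space by $\alpha\mapsto\tau\wedge\alpha$. The idea is to multiply $\alpha$ by a linear form $b$, which turns it into another deformation. We prove two facts:
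\begin{enumerate}[label=(\alph*)]
\item the products $b\alpha$ span $H^1(Y,\cT)$ (Lemma~\ref{lem:span});
\item the wedge product on $H^1(Y,\cT)$ is nondegenerate (Lemma~\ref{lem:nondeg}).
\end{enumerate}
If $d\cP(\tau)=0$, then $\tau\wedge b\alpha=b(\tau\wedge\alpha)=0$ for all $b$ and $\alpha$. So $\tau=0$ by (a) and (b).

The ingredients have precedents. Combining a surjective multiplication map with a duality is the classical way to prove infinitesimal Torelli theorems for hypersurfaces \cite{CG80,Gre85}; here (b) takes the place of Macaulay's theorem. Products of anticanonical sections with $(2,1)$-classes, and their images under $d\cP$, are studied by Markushevich \cite[Proposition~3.1]{Mar08} and by Aguilar, Green and Griffiths \cite[Section~3.2]{AGG24}. The description of $H^1(Y,\cT)$ behind (b), which we reprove, is Beauville's \cite[Section~3]{Bea04}. The splitting into eigenspaces and the parity argument are those of \cite{Kon85} and \cite[Section~2]{LZZ25}. Finally, quadratic normality and the intersection form of $S$ also enter the first proof in \cite{LZZ25}, in Lemmas~3.12 and~3.10 there.

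Our contribution is the observation that these last two inputs give the theorem at once, through (a) and (b). This removes the reduction to a twisted pairing on $S$, the vanishing of $H^2(Y,\Omega^2_Y(-1))$ that the reduction requires, Flenner's diagram of connecting maps, and the computation of $H^1(S,\Omega^1_Y|_S)$; these are statements 3.4--3.9 of \cite{LZZ25}. The twisted Torelli theorem becomes a by-product (Remark~\ref{rem:twisted}).

\subsection{Organization}
In Section~\ref{sec:double} we express $d\cP$ as a wedge product. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:GM}, and Theorem~\ref{thm:main2} in Section~\ref{sec:others}. All varieties are complex.

\section{Double covers branched along an anticanonical surface}\label{sec:double}

In this section $Y$ and $S$ are as in Theorem~\ref{thm:main2}, and $\pi\colon X\to Y$ is the double cover. Since $Y$ is Fano, $H^i(Y,\cO_Y)=0$ for $i>0$. Note also that $T_Y(-2)\simeq T_Y\otimes\omega_Y\simeq\Omega^2_Y$.

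\subsection{Logarithmic vector fields}
For a smooth surface $D\subset Y$, the vector fields tangent to $D$ form a vector bundle $T_Y(-\log D)$. It sits in the two standard exact sequences
\begin{align}
&0\longrightarrow T_Y(-\log D)\longrightarrow T_Y\longrightarrow\cO_D(D)\longrightarrow0,\label{eq:normal}\\
&0\longrightarrow T_Y(-D)\longrightarrow T_Y(-\log D)\longrightarrow T_D\longrightarrow0.\label{eq:restrict}
\end{align}
We write $\cT=T_Y(-\log S)$, so that $\Omega^p_Y(\log S)=\wedge^p\cT^\vee$.

\subsection{The period map as a wedge product}
The invariant and anti-invariant parts of the direct images are, in this order,
\begin{equation}\label{eq:eigen}
\pi_*T_X=\cT\oplus T_Y(-1),\qquad \pi_*\Omega^p_X=\Omega^p_Y\oplus\Omega^p_Y(\log S)(-1);
\end{equation}
see \cite[Lemma~1.1]{Kon85}. Indeed, if the cover is given in local coordinates by $w^2=z_1$, then $w$ generates the summand $\cO_Y(-1)$ of $\pi_*\cO_X$, and \eqref{eq:eigen} follows from $\partial_w=2w\,\partial_{z_1}$ and $2\,dw=w\,dz_1/z_1$. These identifications respect contraction away from $S$, where $\pi$ is \'etale, and therefore everywhere.

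\begin{proposition}\label{prop:wedge}
The map $d\cP$ vanishes on the summand $H^1(Y,T_Y(-1))$ of $H^1(X,T_X)$. Its restriction to the other summand is identified with
\[
H^1(Y,\cT)\longrightarrow\Hom\Bigl(H^1\bigl(Y,\cT(-1)\bigr),H^2\bigl(Y,(\wedge^2\cT)(-1)\bigr)\Bigr),\qquad\tau\longmapsto(\alpha\mapsto\tau\wedge\alpha).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:hyp} and Hodge symmetry, $H^1(Y,\Omega^2_Y)=H^2(Y,\Omega^1_Y)=0$. So by \eqref{eq:eigen} the groups
\[
H^1(X,\Omega^2_X)=H^1\bigl(Y,\Omega^2_Y(\log S)(-1)\bigr),\qquad H^2(X,\Omega^1_X)=H^2\bigl(Y,\Omega^1_Y(\log S)(-1)\bigr)
\]
are entirely anti-invariant. The product of an anti-invariant deformation with a class in the first group is an invariant class in the second, hence zero.

The line bundle $\wedge^3\cT^\vee=\omega_Y(S)$ is trivial. A generator $\Theta$ gives isomorphisms
\[
\cT\xrightarrow{\ \sim\ }\Omega^2_Y(\log S),\quad v\mapsto v\ctr\Theta,\qquad\qquad
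\wedge^2\cT\xrightarrow{\ \sim\ }\Omega^1_Y(\log S),\quad u\wedge v\mapsto u\ctr(v\ctr\Theta),
\]
under which contraction with $u$ becomes $v\mapsto u\wedge v$. Twisting by $\cO_Y(-1)$ and taking cohomology gives the second assertion.
\end{proof}

\section{Special Gushel--Mukai threefolds}\label{sec:GM}

\subsection{Set-up and anti-invariant deformations}
Now let $Y\subset\PP^6$ be the quintic del Pezzo threefold and $S\in|\cO_Y(2)|$ any smooth surface. We use the following classical facts: $Y$ has degree five, it satisfies \eqref{eq:hyp}, its Hodge numbers $h^{1,1}$ and $h^{2,2}$ equal $1$, and $\Aut(Y)\simeq\PGL_2$; see \cite{IP99,KPS18}.

\begin{lemma}\label{lem:three}
The space $H^1(Y,T_Y(-1))$ has dimension three.
\end{lemma}

\begin{proof}
A smooth hyperplane section $D$ is a quintic del Pezzo surface, so $h^{1,1}(D)=5$ and $T_D(-1)\simeq T_D\otimes\omega_D\simeq\Omega^1_D$. Twisting \eqref{eq:normal} and \eqref{eq:restrict} by $\cO_Y(-1)$, we find
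\[
\chi\bigl(T_Y(-1)\bigr)=\chi(\cO_D)+\chi(\Omega^2_Y)+\chi(\Omega^1_D)=1+1-5=-3.
\]
The groups $H^2$ and $H^3$ of $T_Y(-1)\simeq\Omega^2_Y(1)$ vanish by the Kodaira--Akizuki--Nakano theorem. The group $H^0$ also vanishes: multiplying a nonzero section by linear forms would give seven independent vector fields on $Y$, whereas $\dim\Aut(Y)=3$.
\end{proof}

\begin{theorem}\label{thm:GM}
The map $d\cP$ is injective on $H^1(Y,\cT)$, and $\Ker(d\cP)=H^1(Y,T_Y(-1))\simeq\CC^3$.
\end{theorem}

The proof uses one lemma for each of the sequences \eqref{eq:normal} and \eqref{eq:restrict}, now taken with $D=S$.

\subsection{Invariant deformations as products}

\begin{lemma}\label{lem:span}
The multiplication map $H^0(Y,\cO_Y(1))\otimes H^1(Y,\cT(-1))\to H^1(Y,\cT)$ is surjective.
\end{lemma}

\begin{proof}
The sequence \eqref{eq:normal} and its twist by $\cO_Y(-1)$ have connecting maps
\[
\delta\colon H^0(S,\cO_S(2))\longrightarrow H^1(Y,\cT),\qquad\delta'\colon H^0(S,\cO_S(1))\longrightarrow H^1(Y,\cT(-1)).
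\]
Multiplication by a linear form $b$ is a morphism from the twisted sequence to the untwisted one, so $b\,\delta'(a)=\delta(ab)$ for all linear forms $a$ and $b$. The map $\delta$ is surjective because $H^1(Y,T_Y)=0$. It therefore suffices to know that the products $ab$ span $H^0(S,\cO_S(2))$.

This is standard, and we recall the reason. Take smooth linear sections $Y\supset D\supset E$ of dimensions two and one. Then $E$ is an elliptic curve of degree at least three, so $H^0(E,\cO_E(2))$ is spanned by products of sections of $\cO_E(1)$ \cite{Mum70}. The latter lift to $D$ because $H^1(D,\cO_D)=0$, and a section of $\cO_D(2)$ vanishing on $E$ is itself a product. Hence products span $H^0(D,\cO_D(2))$. Since $H^1(Y,\cO_Y)=0$, they span $H^0(Y,\cO_Y(2))$ by the same argument, and this space surjects onto $H^0(S,\cO_S(2))$.
\end{proof}

\subsection{The wedge product of invariant deformations}

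\begin{lemma}\label{lem:nondeg}
For every nonzero $\tau\in H^1(Y,\cT)$ there is $\sigma\in H^1(Y,\cT)$ such that $\tau\wedge\sigma\ne0$ in $H^2(Y,\wedge^2\cT)$.
\end{lemma}

\begin{proof}
Choose a symplectic form $\omega$ on the K3 surface $S$, and define $j\colon\cT\to\Omega^1_S$ by $j(v)=v|_S\ctr\omega$. As $T_Y(-S)\simeq\Omega^2_Y$, the sequence \eqref{eq:restrict} gives an exact sequence
\[
0=H^1(Y,\Omega^2_Y)\longrightarrow H^1(Y,\cT)\xrightarrow{\ j\ }H^1(S,\Omega^1_S)\longrightarrow H^2(Y,\Omega^2_Y)\simeq\CC.
\]
Thus $j$ embeds $H^1(Y,\cT)$ in $H^{1,1}(S)$ with codimension at most one.

For local sections $v$ of $\cT$ and $\gamma$ of $\Omega^1_Y$ we have $j(v)\wedge\gamma|_S=-(v\ctr\gamma)|_S\,\omega$. So if $h\in H^1(Y,\Omega^1_Y)$ is the hyperplane class and $\sigma\in H^1(Y,\cT)$, then
\begin{equation}\label{eq:orth}
j(\sigma)\wedge h|_S=-(\sigma\ctr h)|_S\,\omega=0,
\end{equation}
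because $\sigma\ctr h$ lies in $H^2(Y,\cO_Y)=0$. The image of $j$ is therefore exactly the hyperplane $(h|_S)^\perp$. The intersection form is nondegenerate on this hyperplane, since $(h|_S)^2=10\ne0$.

Hence for $\tau\ne0$ there is $\sigma$ with $j(\tau)\wedge j(\sigma)\ne0$ in $H^2(S,\Omega^2_S)$. This class is the image of $\tau\wedge\sigma$ under $\wedge^2j\colon\wedge^2\cT\to\Omega^2_S$, so $\tau\wedge\sigma\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GM}]
Let $0\ne\tau\in H^1(Y,\cT)$, and choose $\sigma$ as in Lemma~\ref{lem:nondeg}. By Lemma~\ref{lem:span}, $\sigma=\sum_ib_i\alpha_i$ for some linear forms $b_i$ and classes $\alpha_i\in H^1(Y,\cT(-1))$. The wedge product is $\cO_Y$-bilinear, so
\begin{equation}\label{eq:key}
0\ne\tau\wedge\sigma=\sum_ib_i\,(\tau\wedge\alpha_i).
\end{equation}
Some $\tau\wedge\alpha_i$ is thus nonzero, and $d\cP(\tau)\ne0$ by Proposition~\ref{prop:wedge}. By the same proposition, $d\cP$ vanishes on the complementary summand $H^1(Y,T_Y(-1))$. This summand is therefore the kernel, and Lemma~\ref{lem:three} gives its dimension.
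\end{proof}

\begin{remark}\label{rem:twisted}
The class $\sigma$ found in the proof of Lemma~\ref{lem:nondeg} satisfies $j(\tau)\wedge j(\sigma)\ne0$. Applying $\wedge^2j$ to \eqref{eq:key}, we see that $\tau|_S\in H^1(S,T_S)$ has nonzero product with one of the classes $j(\alpha_i)\in H^1(S,\Omega^1_S(-1))$. This is the twisted Torelli theorem of \cite[Proposition~1.7]{LZZ25}.
\end{remark}

\section{Special Verra threefolds and other double covers}\label{sec:others}

\subsection{Bases of arbitrary Picard number}
We return to an arbitrary $Y$ as in Theorem~\ref{thm:main2}.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Lemma~\ref{lem:span} holds with the same proof. In the proof of Lemma~\ref{lem:nondeg}, the map $j$ is still injective on $H^1(Y,\cT)$, and its image has codimension at most $h^{2,2}(Y)=\rho$. By the hard Lefschetz theorem, the form $(x,y)\mapsto x\cdot y\cdot S$ on $H^{1,1}(Y)$ is nondegenerate. So $H^{1,1}(Y)$ restricts to a nondegenerate subspace $N\subset H^{1,1}(S)$ of dimension $\rho$. Equation \eqref{eq:orth} holds for every $h\in H^{1,1}(Y)$, so the image of $j$ is $N^\perp$, which is again nondegenerate. Thus Lemma~\ref{lem:nondeg} holds, and \eqref{eq:key} gives $\Ker(d\cP)=H^1(Y,T_Y(-1))$ as before.

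A smooth hyperplane section of $Y$ is a del Pezzo surface of degree $d$, with $h^{1,1}=10-d$. The proof of Lemma~\ref{lem:three} gives $\chi(T_Y(-1))=1+\rho-(10-d)$ and the vanishing of $H^2$ and $H^3$. For $H^0$ we use Wahl's theorem \cite{Wah83}: if $L$ is ample on a smooth projective variety $Z$ of dimension $n\ge2$ and $H^0(Z,T_Z\otimes L^{-1})\ne0$, then $(Z,L)\simeq(\PP^n,\cO_{\PP^n}(1))$. This pair is excluded by $\omega_Y\simeq\cO_Y(-2)$. Hence $h^1(Y,T_Y(-1))=9-d-\rho$.
\end{proof}

\subsection{Comparison of five families}
The del Pezzo threefolds of degree at least five satisfy the hypotheses of Theorem~\ref{thm:main2}. Table~\ref{tab:five} lists the outcome; the space of invariant deformations is isomorphic to $N^\perp$ and has dimension $20-\rho$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
base $Y$ & $d$ & $\rho$ & $h^1(Y,\cT)$ & $\dim\Ker(d\cP)$\\
\midrule
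$\Gr(2,5)\cap\PP^6$ & $5$ & $1$ & $19$ & $3$\\
$(1,1)$-divisor in $\PP^2\times\PP^2$ & $6$ & $2$ & $18$ & $1$\\
$\PP^1\times\PP^1\times\PP^1$ & $6$ & $3$ & $17$ & $0$\\
blow-up of $\PP^3$ at a point & $7$ & $2$ & $18$ & $0$\\
$\PP^3$, polarized by $\cO_{\PP^3}(2)$ & $8$ & $1$ & $19$ & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{Double covers branched along a smooth anticanonical surface.}
\label{tab:five}
\end{table}

The first two rows are the special Gushel--Mukai and special Verra threefolds of \cite{LZZ25}. The last row recovers the infinitesimal Torelli theorem for quartic double solids \cite{Cle83}. The third and fourth rows show that it also holds for every smooth double cover in the Mori--Mukai families 3-1 and 2-8. For very general members of these two families, Jacovskis and Meinsma have proved categorical Torelli theorems \cite{JM26}.

\end{document}
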